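\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Optimal uniform rate and cutoff for a Fleming--Viot particle scheme: the compact soft case with an arbitrary killing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fleming--Viot type scheme, with $N$ particles and time step $\gamma$, that approximates the quasi-stationary distribution of a diffusion on the torus killed at a Lipschitz rate. With no smallness condition on this rate, we prove that the scheme relaxes to equilibrium at an exponential rate independent of $N$ and $\gamma$. This answers a question of Journel and Monmarch\'e. The best such rate for large $N$ and small $\gamma$ is the spectral gap $\kappa_*$ of the killed diffusion, and the system has a total variation cutoff at time $\ln N/(2\kappa_*)$. We also bound the error of the algorithm, with first order in $\gamma$.
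\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $b$ be a $\mathcal C^1$ vector field on the flat torus $\T^d$ and let $\lambda:\T^d\to\mathbb R_+$ be Lipschitz. We consider the solution of
\begin{equation}\label{eq:sde}
\dd Z_t=b(Z_t)\dd t+\dd B_t\,,
\end{equation}
killed at rate $\lambda(Z_t)$. Its semigroup and generator are
\[
P_t\ph(a)=\E_a\Big(\ph(Z_t)e^{-\int_0^t\lambda(Z_u)\dd u}\Big)\,,\qquad \mathcal L=\tfrac12\Delta+b\cdot\nabla-\lambda\,.
\]
The following facts are classical. For $t>0$, $P_t$ is compact on $\mathcal C(\T^d)$. By the Krein--Rutman theorem, $\mathcal L$ has a simple leading eigenvalue $-\lambda_0$, with a positive eigenfunction $h$ and a left eigenvector $\nu_*$, which is the quasi-stationary distribution (QSD). We normalize by $\nu_*(1)=\nu_*(h)=1$. There are other eigenvalues (see \cite{Agmon}), so that the spectral gap
\[
\kappa_*=\min\{-\mathrm{Re}\,z-\lambda_0\ :\ z\in\mathrm{Sp}(\mathcal L),\ z\neq-\lambda_0\}
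\]
belongs to $(0,\infty)$. For each $\kappa<\kappa_*$ there is $C$ such that
\begin{equation}\label{eq:gap}
\|e^{\lambda_0t}P_t\ph-\nu_*(\ph)h\|_\infty\leq Ce^{-\kappa t}\|\ph\|_\infty\,,\qquad t\geq0\,.
\end{equation}

In practice $\nu_*$ is estimated by running $N$ discretized copies of \eqref{eq:sde}, each killed copy being restarted from the current population. Journel and Monmarch\'e \cite{JM} proved that this Markov chain forgets its initial condition at a rate independent of $N$ and of the time step $\gamma$, provided that
\begin{equation}\label{eq:small}
c_2\Lip(\lambda)\,e^{\gamma\|\lambda\|_\infty}<c_1\,,
\end{equation}
where $c_1,c_2$ depend on $b$ and $d$. They left open, in \cite[Section 1.3]{JM}, whether a rate uniform in $N$ exists beyond this perturbative regime.

We show that it always does, and we identify it. The $N$ interacting particles relax at the rate $\kappa_*$ of a single particle conditioned to survive, and their mixing time is equivalent to $\ln N/(2\kappa_*)$.

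The results are stated in Section~\ref{sec:results} and compared with the literature in Section~\ref{sec:related}. Section~\ref{sec:proofs} contains the proofs. Sections~\ref{sec:killed} and~\ref{sec:chaos} gather estimates on the killed chain and on the empirical measure. The core of the argument is in Sections~\ref{sec:basic} to~\ref{sec:long}. The time step error is treated in Section~\ref{sec:step}, and the theorems are deduced in Section~\ref{sec:concl}.

\subsection*{Notations and conventions}

Points of $\T^d$ are denoted by $a,c$, and configurations in $\T^{dN}$ by $x,y,z$. We write $\pi(x)=\frac1N\sum_i\delta_{x_i}$, and $x^{j\leftarrow a}$ is $x$ with $x_j$ replaced by $a$. The space $\T^{dN}$ carries the distance $\sum_i|x_i-y_i|$. On $\T^d$ and on $\T^{dN}$, $\Lip$ and $\W_1$ are the associated Lipschitz constant and Wasserstein distance.

We set $\osc\ph=\sup\ph-\inf\ph$ and $\|\mu-\nu\|_{\TV}=\sup\{|\mu\ph-\nu\ph|:\osc\ph\leq1\}$. Kernels act on functions to the right and on measures to the left. If $M$ is a Markov kernel or a difference of two Markov kernels, $\tau(M)=\sup\{\osc(M\ph):\osc\ph\leq1\}$.

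Throughout, $\gamma\in(0,1]$ and $\Lambda=1+\|\lambda\|_\infty$. In the proofs, $C$ is a constant depending only on $b,\lambda,d$, whose value may change from line to line. Constants $C_\delta$, $C_T$ may also depend on their index. None of them depends on $N$ or $\gamma$.

\subsection{The algorithm and main results}\label{sec:results}

We use the scheme of \cite{JM}. Let $K(a,\cdot)$ be the law on $\T^d$ of the Euler step $a+\gamma b(a)+\sqrt\gamma G$, where $G$ is a standard Gaussian vector. For a probability measure $\mu$ on $\T^d$, set
\[
S\ph=K(e^{-\gamma\lambda}\ph)\,,\qquad q=1-S1\,,\qquad s(\mu)=\mu S1\,,\qquad \Phi(\mu)=\frac{\mu S}{s(\mu)}\,.
\]
Thus $q(a)$ is the probability of dying in one step from $a$, and $\Phi^n(\mu)$ is the law after $n$ steps conditionally on survival. A killed particle restarts from $\mu$ and tries a new step, as many times as needed to survive. The resulting kernel is
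\[
Q_\mu(a,\cdot)=S(a,\cdot)+q(a)\Phi(\mu)\,.
\]
The particle system $(\X_n)_{n\in\N}$ is the Markov chain on $\T^{dN}$ with kernel
\[
R(x,\cdot)=R_{N,\gamma}(x,\cdot)=Q_{\pi(x)}(x_1,\cdot)\otimes\dots\otimes Q_{\pi(x)}(x_N,\cdot)\,.
\]
The operator $S$ has a simple leading eigenvalue $\rho_\gamma$ (see Lemma~\ref{lem:killed}). If $\rho'_\gamma$ is the largest modulus in the rest of its spectrum, the discrete counterpart of $\kappa_*$ is $\kappa_\gamma=\gamma^{-1}\ln(\rho_\gamma/\rho_\gamma')\in(0,\infty]$.

We are interested in the following inequalities, for all $n\in\N$ and all probability measures $\mu,\nu$ on $\T^{dN}$:
\begin{align}
\W_1(\mu R^n,\nu R^n)&\leq Ce^{-\kappa n\gamma}\,\W_1(\mu,\nu)\,,\label{eq:mainW}\\
\|\mu R^n-\nu R^n\|_{\TV}&\leq C\sqrt N\,e^{-\kappa n\gamma}\,.\label{eq:mainTV}
\end{align}

\begin{thm}\label{thm:rate}
Let $b$ be $\mathcal C^1$ and let $\lambda\geq0$ be any Lipschitz function.
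\begin{enumerate}
\item[(i)] There exist $C,\kappa>0$ such that \eqref{eq:mainW} and \eqref{eq:mainTV} hold for all $N\geq1$ and $\gamma\in(0,1]$.
\item[(ii)] For every $\kappa\in(0,\kappa_*)$ there exist $C,N_0,\gamma_0>0$ such that \eqref{eq:mainW} and \eqref{eq:mainTV} hold for all $N\geq N_0$ and $\gamma\leq\gamma_0$.
\item[(iii)] If $\kappa>\kappa_*$, the conclusion of (ii) fails for each of the two inequalities.
\end{enumerate}
For a fixed $\gamma\in(0,1]$, (ii) and (iii) hold with $\kappa_\gamma$ in place of $\kappa_*$.
\end{thm}

In particular $R$ has a unique invariant law $\mu_{N,\gamma}$. For $\varepsilon\in(0,1)$, define
\[
t_{N,\gamma}(\varepsilon)=\gamma\min\Big\{n\in\N\ :\ \sup_x\|\delta_xR^n-\mu_{N,\gamma}\|_{\TV}\leq\varepsilon\Big\}\,.
\]

\begin{thm}\label{thm:cutoff}
For every $\varepsilon\in(0,1)$,
\[
\frac{t_{N,\gamma}(\varepsilon)}{\ln N}\longrightarrow\frac1{2\kappa_*}\qquad\text{as }N\to\infty\text{ and }\gamma\to0\,,
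\]
with no relation required between $N$ and $\gamma$. If $\gamma$ is fixed and $N\to\infty$, the limit is $1/(2\kappa_\gamma)$.
\end{thm}

The limit does not depend on $\varepsilon$, which is the cutoff phenomenon. We turn to the error of the algorithm.

\begin{thm}\label{thm:error}
For every $\kappa\in(0,\kappa_*)$ there exists $C>0$ such that, for all $N\geq1$, $\gamma\in(0,1]$, $t\geq0$ and all initial laws,
\[
\E\,\W_1\big(\pi(\X_{\lfloor t/\gamma\rfloor}),\nu_*\big)\leq C\big(\gamma+\alpha(N)+e^{-\kappa t}\big)\,,
\]
where $\alpha(N)=N^{-1/2}$ if $d=1$, $\alpha(N)=\sqrt{\ln(1+N)/N}$ if $d=2$, and $\alpha(N)=N^{-1/d}$ if $d\geq3$.
\end{thm}

Compared with \cite[Theorem 3]{JM}, condition \eqref{eq:small} is removed, $\sqrt\gamma$ becomes $\gamma$ under the same regularity assumptions, and every rate below $\kappa_*$ is allowed. For $d=2$ a factor $\sqrt{\ln N}$ is also gained, and $\alpha(N)$ is now the exact order for independent uniform points \cite{AKT}.

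Finally, in the continuous-time Fleming--Viot process, the particles follow \eqref{eq:sde} independently, and each one jumps at rate $\lambda$ onto a particle chosen uniformly among the $N$.

\begin{cor}\label{cor:cont}
Theorems~\ref{thm:rate}, \ref{thm:cutoff} and~\ref{thm:error} hold for the continuous-time process, with $n\gamma$ replaced by $t$, $\gamma$ by $0$ and $\kappa_\gamma$ by $\kappa_*$.
\end{cor}

Let us say what is not proven. The contraction of \cite[Theorem 2]{JM} holds at each step, for a distance equivalent to ours uniformly in $N$, whereas \eqref{eq:mainW} has a prefactor $C$. We do not compute $C$ and $N_0$, nor the size of the cutoff window. The optimality in Theorem~\ref{thm:rate}(iii) concerns bounds whose constant is uniform in $N$; for the spectral gap of $R$ at a given large $N$ we only obtain a lower bound.

\medskip

The proof does not couple two particle systems. We differentiate $R^nF$ with respect to the position of each particle. Up to an error, this discrete gradient is transported by a product of random linear operators. The product factorizes into an $N\times N$ matrix with non-negative entries and a one-particle kernel, and its norm is controlled by the derivative of $\Phi^n$, which decays at rate $\kappa_\gamma$. The error is made of second differences. These are small on average, because a bounded function cannot depend strongly on each of $N$ independent sources of noise.

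\subsection{Related works}\label{sec:related}

Convergence rates independent of $N$ for Fleming--Viot systems were obtained by coupling, when the interaction is weak compared with the mixing of one particle. This was done by Cloez and Thai \cite{CT} on discrete spaces, and by Journel and Monmarch\'e in the present setting \cite{JM} and for hard killing at low temperature \cite{JM2}. Outside such regimes, the results we know rely on a special structure. For the two-point space, a uniform lower bound on the spectral gap is given in \cite{CT}. For the neutral Moran model on a finite space, which corresponds to a constant $\lambda$, Corujo \cite{Corujo} computes the spectrum and proves cutoff for parent independent mutations; he lists the case with selection as an open direction.

The closest non-perturbative result is due to Karjalainen, Lee, Singh and Vihola \cite{KLSV}. They prove that the discrete-time particle filter with multinomial resampling mixes in $O(\ln N)$ steps under a one-step strong mixing condition. Their bound has the form $(1-\varepsilon)^{\lfloor n/(c\ln N)\rfloor}$, so that its rate vanishes as $N\to\infty$. Their proof uses that all particles are conditionally i.i.d.\ at each step, which is not the case here. The scale $\sqrt N$ in \eqref{eq:mainTV} is already present in their argument.

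Error bounds for the empirical measure that are uniform in time are known without any smallness condition, see \cite{DMM,Rousset,JR} for soft killing and \cite{CHV,CCJS} for hard killing. They do not give the relaxation of the law of the whole system. Lemma~\ref{lem:chaos} below is a version of these bounds, uniform in $\gamma$. Ferr\'e and Stoltz \cite{FS} analysed the time step bias of Feynman--Kac semigroups with smooth coefficients. The contribution of Theorem~\ref{thm:error} is thus to combine the three errors under weak regularity. The main novelty lies in Theorems~\ref{thm:rate} and~\ref{thm:cutoff}.

Several of our tools are borrowed. Lemma~\ref{lem:euler} is the coupling by change of measure of \cite{ATW}. The stability of $\Phi$ is proven as in \cite{DMG,CV}. The Fourier bound on $\W_1$ comes from \cite{BL}, and the use of a Poisson equation for the bias from \cite{MST}. Proposition~\ref{prop:reg} is an inequality of Doeblin--Fortet type, and the lower bound on the mixing time is the usual distinguishing statistic argument \cite{LP}.

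\section{Proofs}\label{sec:proofs}

We use repeatedly that
\[
0\leq q\leq\Lambda\gamma\,,\qquad s(\mu)=1-\mu(q)\geq e^{-\Lambda\gamma}\,,\qquad Q_\mu\geq S\geq e^{-\Lambda\gamma}K\,,\qquad \mu Q_\mu=\Phi(\mu)\,.
\]

\subsection{The killed chain}\label{sec:killed}

\begin{lem}\label{lem:euler}
For each $\delta\in(0,1]$ there is $H_\delta\geq2$ such that, whenever $m\gamma\geq\delta$,
\begin{equation}\label{eq:harnack}
\sup(K^m\ph)^2\leq H_\delta\inf K^m(\ph^2)\,,\qquad \tau(K^m)\leq1-1/H_\delta\,.
\end{equation}
Moreover, $\Lip(K^m\ph)\leq C(1\wedge m\gamma)^{-1/2}\osc\ph$ for all $m\geq1$.
\end{lem}

\begin{proof}
The three bounds pass from $m$ to any larger integer, so we may assume $t:=m\gamma\leq2$. Let $(Z_k)$ be the Euler scheme started at $a$ and driven by $(G_k)$. Let $v$ be a shortest vector from $a$ to $a'$, and $Y_k=Z_k+(1-k/m)v$. Then $Y_0=a'$, $Y_m=Z_m$ and
\[
Y_{k+1}=Y_k+\gamma b(Y_k)+\sqrt\gamma\,(G_k+\sqrt\gamma u_k)\,,\qquad u_k=b(Z_k)-b(Y_k)-v/t\,,
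\]
with $|u_k|\leq C|v|/t$. Under the probability with density
\[
L=\exp\Big(-\sum_{k<m}\big(\sqrt\gamma\,u_k\cdot G_k+\gamma|u_k|^2/2\big)\Big)\,,
\]
$(Y_k)$ is the Euler scheme started at $a'$. Since $\E L^{-1}\leq e^{C/t}$, the Cauchy--Schwarz inequality gives $(K^m\ph(a))^2\leq e^{C/t}K^m(\ph^2)(a')$. For a set $A$ with $K^m(a,A)=u$, this yields $K^m(a,A)-K^m(a',A)\leq u-u^2/H_\delta\leq1-1/H_\delta$. Finally $\E(-\ln L)\leq C|v|^2/t$, and Pinsker's inequality gives the last claim.
\end{proof}

\begin{lem}\label{lem:Q}
Let $\mu,\mu_0,\dots,\mu_{m-1}$ be probability measures, $m\geq1$ and $\mathcal Q=Q_{\mu_0}\cdots Q_{\mu_{m-1}}$. Then
\begin{enumerate}
\item[(a)] $\tau(\mathcal Q-K^m)\leq2\Lambda m\gamma$ and $\sup|Q_\mu\ph|\leq C\sup K|\ph|$;
\item[(b)] $\Lip(Q_\mu\ph)\leq(1+C\gamma)\Lip\ph$ and $\Lip(\mathcal Q\ph)\leq C(1\wedge m\gamma)^{-1/2}\osc\ph$.
\end{enumerate}
\end{lem}

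\begin{proof}
Point (a) follows from $\mathcal Q\geq e^{-\Lambda m\gamma}K^m$ and $Q_\mu(a,\cdot)\leq K(a,\cdot)+e^\Lambda\mu K$. For (b), write
\[
Q_\mu\ph=K\ph+K\big[(1-e^{-\gamma\lambda})(\Phi(\mu)\ph-\ph)\big]\,.
\]
The bracket is bounded by $\Lambda\gamma\osc\ph$ and is $C\gamma\Lip(\ph)$-Lipschitz. Since $\Lip(K\psi)\leq(1+C\gamma)\Lip\psi$, the first bound follows. For the second we may assume $m\gamma\leq2$. By telescoping, $\mathcal Q\ph=K^m\ph+\sum_{l=1}^mK^l\psi_l$ with $|\psi_l|\leq\Lambda\gamma\osc\ph$, and we apply Lemma~\ref{lem:euler} to each term.
\end{proof}

Set
\[
\beta_n=\sup_{\mu,\nu}\|\Phi^n(\mu)-\Phi^n(\nu)\|_{\TV}\,,\qquad \bar Q^\mu_{k,n}=Q_{\Phi^k(\mu)}\cdots Q_{\Phi^{n-1}(\mu)}\,.
\]
The sequence $(\beta_n)$ is non-increasing. Since $\Phi^n(\mu)$ is a mixture of the measures $\Phi^n(\delta_a)$, the supremum may be restricted to Dirac masses. For $\Gamma\subset(0,1]$ and $\kappa>0$, we call $(\Gamma,\kappa)$ \emph{admissible} if
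\[
\sup_{\gamma\in\Gamma}\ \sup_{n\in\N}\ e^{\kappa'n\gamma}\beta_n<\infty\qquad\text{for some }\kappa'>\kappa\,.
\]

\begin{lem}\label{lem:killed}
There is $C_0\geq 1$, independent of $\gamma$, such that the following holds.
\begin{enumerate}
\item[(a)] For all $n$, $\sup S^n1\leq C_0\inf S^n1$.
\item[(b)] For all $n,\mu,\mu'$,
\begin{equation}\label{eq:diffPhi}
\Phi^n(\mu')-\Phi^n(\mu)=\frac{(\mu'-\mu)\bar Q^\mu_{0,n}}{\mu'S^n1}\,,\qquad \tau(\bar Q^\mu_{0,n})\leq2C_0\beta_n\inf S^n1\,.
\end{equation}
\item[(c)] The pair $((0,1],\kappa)$ is admissible for some $\kappa>0$. In particular $\Phi$ has a unique fixed point $\nu_\gamma$.
\item[(d)] We have $\beta_n^{1/n}\to e^{-\gamma\kappa_\gamma}$ and $2C_0\beta_n\geq e^{-\kappa_\gamma n\gamma}$ for $n\geq 1$.
\item[(e)] We have $\kappa_\gamma\to\kappa_*$ as $\gamma\to0$. For each $\kappa\in(0,\kappa_*)$, $((0,\gamma_0],\kappa)$ is admissible for some $\gamma_0>0$.
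\end{enumerate}
\end{lem}

\begin{proof}
Let $m=\lceil1/\gamma\rceil$, so that $1\leq m\gamma\leq2$.

(a) For $n\leq m$ we have $e^{-2\Lambda}\leq S^n1\leq1$. For any $n$, let $\psi=S^n1/\sup S^n1$. Then $K^m\psi\geq S^m\psi\geq e^{-2\Lambda}\psi$, so $\sup K^m\psi\geq e^{-2\Lambda}$. By \eqref{eq:harnack}, $1\geq S^m\psi\geq e^{-2\Lambda}K^m(\psi^2)\geq e^{-6\Lambda}/H_1$. This is the claim at rank $n+m$, with $C_0=e^{6\Lambda}H_1$.

(b) If $\Phi(\mu)\ph=0$, then $Q_\mu\ph=S\ph$ and $\mu(S\ph)=0$. By induction, if $\Phi^n(\mu)\ph=0$, then $\bar Q^\mu_{0,n}\ph=S^n\ph$ and $\mu S^n\ph=0$. This gives the identity. For such a $\ph$ we also have $|S^n\ph(a)|=S^n1(a)\,|\Phi^n(\delta_a)\ph|\leq S^n1(a)\beta_n\osc\ph$, which gives the inequality.

(c) We have $\Phi^{lm}(\delta_a)=\delta_aM_{l-1}\cdots M_0$, with the Markov kernels
\[
M_i(a,\dd c)=\frac{S^m(a,\dd c)\,S^{im}1(c)}{S^{(i+1)m}1(a)}\geq\frac{e^{-2\Lambda}}{C_0}K^m(a,\dd c)\,.
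\]
By \eqref{eq:harnack}, $\tau(M_i)\leq1-e^{-2\Lambda}/(C_0H_1)$, and (c) follows.

(d) Put $\rho=s(\nu_\gamma)$. Then $\nu_\gamma S=\rho\nu_\gamma$, and $C_0^{-1}\rho^n\leq S^n1\leq C_0\rho^n$ by (a). If $\nu_\gamma\ph=0$, then $S^n\ph(a)=S^n1(a)(\Phi^n(\delta_a)-\nu_\gamma)\ph$. Hence $\rho^n\beta_n$ is comparable, up to constants, to the norm of $S^n$ on the invariant hyperplane $\{\nu_\gamma\ph=0\}$. With (c) and the spectral radius formula, this shows that $\rho=\rho_\gamma$ is a simple leading eigenvalue and that $\beta_n^{1/n}\to\rho_\gamma'/\rho_\gamma$. By (b), the sequence $(2C_0\beta_n)$ is submultiplicative, so Fekete's lemma gives the lower bound.

(e) Fix $T>0$ and let $n=\lceil T/\gamma\rceil$. By Girsanov's theorem and Pinsker's inequality, the laws on $[0,n\gamma]$ of \eqref{eq:sde} and of its continuously interpolated Euler scheme are within $C_T\sqrt\gamma$ in total variation. The two killing weights differ by at most $C_T\sqrt\gamma$ in $L^1$. Since $t\mapsto P_t$ is norm continuous on $(0,\infty)$, we get
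\begin{equation}\label{eq:normconv}
S^{\lceil T/\gamma\rceil}\underset{\gamma\to0}\longrightarrow P_T\qquad\text{in operator norm on }\mathcal C(\T^d)\,.
\end{equation}
The stability of the spectrum of the compact operator $P_1$ \cite[Section IV.3]{Kato} then gives $\kappa_\gamma\to\kappa_*$. Now let $\kappa<\kappa'<\kappa_*$. By \eqref{eq:gap} and \eqref{eq:normconv}, we can choose $T$, and then $\gamma_0$, so that $2C_0\beta_{\lceil T/\gamma\rceil}\leq e^{-\kappa'(T+1)}$ for $\gamma\leq\gamma_0$. We conclude by submultiplicativity.
\end{proof}

\subsection{Propagation of chaos}\label{sec:chaos}

When the system starts at $x$, we write $\pi_n=\pi(\X_n)$, $\eta_n=\Phi^n(\pi(x))$, $\bar Q_{k,n}=\bar Q^{\pi(x)}_{k,n}$ and $Q_{k,n}=Q_{\pi_k}\cdots Q_{\pi_{n-1}}$. The last kernel is random.

\begin{lem}\label{lem:chaos}
For all $N,\gamma,n,x$ and all bounded $\ph$,
\[
\E_x|\pi_n\ph-\eta_n\ph|^2\leq\frac CN(\osc\ph)^2\,,\qquad \E_x\W_1(\pi_n,\eta_n)\leq C\alpha(N)\,.
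\]
\end{lem}

\begin{proof}
Assume first that $n\gamma\leq2$, and let $0\leq\ph\leq1$. Set $e_k=\pi_k-\eta_k$, $\psi_k=\bar Q_{k,n}\ph$ and $\xi_{k+1}=(\pi_{k+1}-\Phi(\pi_k))\psi_{k+1}$. By \eqref{eq:diffPhi} for one step, $e_{k+1}\psi_{k+1}=\xi_{k+1}+e_k\psi_k/s(\pi_k)$. Therefore
\[
e_n\ph=\sum_{k<n}\xi_{k+1}+\sum_{k<n}\big(s(\pi_k)^{-1}-1\big)e_k\psi_k\,.
\]
The $\xi_k$ are martingale increments. The particles move independently given $\X_k$, and $|Q_{\pi_k}\psi_{k+1}-\psi_k|\leq\Lambda\gamma$, so that
\[
N\E\xi_{k+1}^2=\E\pi_{k+1}(\psi_{k+1}^2)-\E\pi_k\big((Q_{\pi_k}\psi_{k+1})^2\big)\leq\E\pi_{k+1}(\psi_{k+1}^2)-\E\pi_k(\psi_k^2)+2\Lambda\gamma\,.
\]
These bounds telescope. Thus $u_n=\sup_{0\leq\ph\leq1}\|e_n\ph\|_{L^2}$ satisfies $u_n\leq CN^{-1/2}+C\gamma\sum_{k<n}u_k$, and Gronwall's lemma settles the case $n\gamma\leq2$.

For general $n$, take $0=k_0<\dots<k_l=n$ with all gaps equal to $\lceil1/\gamma\rceil$, except the first, which may be shorter. Write
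\[
\pi_n-\eta_n=\sum_{i=1}^l\Big(\Phi^{n-k_i}(\pi_{k_i})-\Phi^{n-k_i}\big(\Phi^{k_i-k_{i-1}}(\pi_{k_{i-1}})\big)\Big)\,.
\]
Condition on $\X_{k_{i-1}}$. By \eqref{eq:diffPhi} and the first case, the $i$-th term applied to $\ph$ has $L^2$ norm at most $C\beta_{n-k_i}N^{-1/2}$. The sum is bounded by Lemma~\ref{lem:killed}(c).

Finally, smooth a $1$-Lipschitz function by the heat kernel at time $\epsilon$ and use the Cauchy--Schwarz inequality on its Fourier series. This gives
\[
\W_1(\pi_n,\eta_n)\leq\sqrt{d\epsilon}+\Big(\sum_{\zeta\in2\pi\mathbb Z^d\setminus\{0\}}\frac{e^{-\epsilon|\zeta|^2}}{|\zeta|^2}\,|\hat e_n(\zeta)|^2\Big)^{1/2}\,.
\]
Since $\E|\hat e_n(\zeta)|^2\leq C/N$, the choice $\epsilon=N^{-2/d}$ concludes.
\end{proof}

\subsection{The basic formula}\label{sec:basic}

From now on, $F$ and $G$ are continuous functions on $\T^{dN}$. Note that $RF$ is then continuous. We define the discrete gradient $DF(z)=(D_jF(z))_{1\leq j\leq N}$, where $D_jF(z)$ is the function
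\[
c\in\T^d\ \longmapsto\ F(z^{j\leftarrow c})\,,\qquad\text{considered modulo constants.}
\]
It does not depend on $z_j$. For a vector $g=(g_j)$ of functions modulo constants, let $\|g\|=\sum_j\osc g_j$. Our main seminorms are
\[
[F]=\sup_z\|DF(z)\|\,,\qquad [F]_\infty=\max_j\sup_z\osc D_jF(z)\,.
\]
Kernels on $\T^d$ act on the variable $c$, and kernels on $\T^{dN}$ act on $z$. For instance $RD_jF(x)$ is the function $c\mapsto\E_xF(\X_1^{j\leftarrow c})$.

For product measures $M_\theta=\bigotimes_i((1-\theta)m_i+\theta m_i')$, differentiating in $\theta$ gives
\begin{equation}\label{eq:interp}
(M_1-M_0)F=\int_0^1\sum_{i=1}^N(m_i'-m_i)(M_\theta D_iF)\,\dd\theta\,.
\end{equation}
With Dirac masses, this proves the second of the inequalities
\begin{equation}\label{eq:norms}
[F]_\infty\leq\osc F\leq[F]\leq N[F]_\infty\,.
\end{equation}

\begin{lem}\label{lem:basic}
Fix $x,j,a$, and set $x'=x^{j\leftarrow a}$, $\mu=\pi(x)$, $\mu'=\pi(x')$ and
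\[
M_\theta=\bigotimes_{i=1}^N\big((1-\theta)Q_\mu+\theta Q_{\mu'}\big)(x_i',\cdot)\,.
\]
Then
\begin{equation}\label{eq:basic}
RF(x')-RF(x)=(\delta_a-\delta_{x_j})Q_\mu RD_jF(x)+\Delta_j(a)\,,
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta_j(a)=(M_1-M_0)F=\frac{(\delta_a-\delta_{x_j})Q_\mu}{Ns(\mu')}\int_0^1\sum_{i=1}^Nq(x_i')M_\theta D_iF\,\dd\theta\,.
\end{equation}
Moreover, $\|M_\theta-M_0\|_{\TV}\leq C\gamma$, and $\|M_\theta-M_0\|_{\TV}\leq C_\delta N^{-1/2}$ if $\gamma\geq\delta$.
\end{lem}

\begin{proof}
We have $M_1=R(x',\cdot)$, while $M_0$ and $R(x,\cdot)$ differ only by their $j$-th factor. This gives \eqref{eq:basic}. Let $m_i^\theta$ be the $i$-th factor of $M_\theta$. By \eqref{eq:diffPhi},
\[
m_i^\theta-m_i^0=\theta q(x_i')\big(\Phi(\mu')-\Phi(\mu)\big)=\frac{\theta q(x_i')}{Ns(\mu')}(\delta_a-\delta_{x_j})Q_\mu\,.
\]
Then \eqref{eq:Delta} follows from \eqref{eq:interp}, and $\|M_\theta-M_0\|_{\TV}\leq\sum_i\|m_i^\theta-m_i^0\|_{\TV}\leq C\gamma$. If $\gamma\geq\delta$, Lemma~\ref{lem:Q}(a), \eqref{eq:harnack} and $m_i^0\geq e^{-\Lambda}K(x_i',\cdot)$ give
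\[
|(m_i^\theta-m_i^0)\psi|\leq\frac CN\sup K|\psi|\leq\frac{C_\delta}N\big(m_i^0(\psi^2)\big)^{1/2}\,.
\]
So the $\chi^2$ divergence of $m_i^\theta$ from $m_i^0$ is at most $C_\delta N^{-2}$. That of $M_\theta$ from $M_0$ is then at most $(1+C_\delta N^{-2})^N-1\leq C_\delta/N$.
\end{proof}

By \eqref{eq:Delta}, $|\Delta_j(a)|\leq C\gamma[F]/N$. Hence
\begin{equation}\label{eq:crude}
\osc\big(D_jRF(x)-Q_{\pi(x)}RD_jF(x)\big)\leq C\gamma\frac{[F]}N\,,\qquad [RF]\leq(1+C\gamma)[F]\,.
\end{equation}
Iterating, for $n\gamma\leq T$,
\begin{equation}\label{eq:ghost}
D_jR^nF(x)=\E_x\big(Q_{0,n}D_jF(\X_n)\big)+\sum_{k<n}\E_x\big(Q_{0,k}\chi_{j,k}\big)\,,\qquad\osc\chi_{j,k}\leq C_T\gamma\frac{[F]}N\,,
\end{equation}
where $\chi_{j,k}$ is the remainder in \eqref{eq:crude} for the function $R^{n-k-1}F$ at the point $\X_k$. With Lemma~\ref{lem:Q}(a), this yields
\begin{equation}\label{eq:short}
\|DR^nF(x)-K^nR^nDF(x)\|\leq Cn\gamma[F]\qquad\text{if }n\gamma\leq2\,.
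\end{equation}

We also record two Lipschitz bounds, valid for every $N$.

\begin{lem}\label{lem:lip}
We have $\Lip(RF)\leq(1+C\gamma)\Lip F$ and, for $m=\lceil1/\gamma\rceil$, $\Lip(R^mF)\leq C[F]_\infty$.
\end{lem}

\begin{proof}
It is enough to move one coordinate. The first bound follows from \eqref{eq:basic}, \eqref{eq:Delta} and Lemma~\ref{lem:Q}(b), since each $D_iF(z)$ is $\Lip(F)$-Lipschitz. For the second, apply \eqref{eq:basic} to $G=R^{m-1}F$, which satisfies $[G]\leq CN[F]_\infty$. By Lemma~\ref{lem:Q}(b), $|\Delta_j(a)|\leq C\sqrt\gamma\,[F]_\infty|a-x_j|$. The function $Q_\mu RD_jG(x)$ is the right-hand side of \eqref{eq:ghost} with $n=m$ and without the term $k=0$. By Lemma~\ref{lem:Q}(b) again, its Lipschitz constant is at most $C[F]_\infty\big(1+\sum_{k=1}^{m-1}\gamma(k\gamma)^{-1/2}\big)\leq C[F]_\infty$.
\end{proof}

\subsection{Regularization}\label{sec:reg}

The trivial bound $[F]\leq N\osc F$ improves after a short time.

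\begin{prop}\label{prop:reg}
There is $C_1$ such that, for all $\delta\in(0,1]$, all $N,\gamma$ and $m=\lceil\delta/\gamma\rceil$,
\[
[R^mF]\leq C_\delta\sqrt N\osc F+C_1\delta\,[F]\,\mathbf 1_{\gamma<\delta}\,.
\]
\end{prop}

\begin{proof}
Fix $x$, and let $g_j(c)=\E_xF(\X_m^{j\leftarrow c})-\E_xF(\X_m)$, which is a representative of $R^mD_jF(x)$.

\medskip\noindent\textbf{Case $\gamma\geq\delta$.} Here $m=1$ and the coordinates of $\X_1$ are independent. The variables $g_j(X_{1,j})$ are the projections of $F(\X_1)$ on mutually orthogonal spaces, so $\sum_j\E g_j(X_{1,j})^2\leq(\osc F)^2$. By Lemma~\ref{lem:Q}(a) and \eqref{eq:harnack},
\[
\sup|Q_{\pi(x)}g_j|\leq C_\delta\big(K(g_j^2)(x_j)\big)^{1/2}\leq C_\delta\big(\E g_j(X_{1,j})^2\big)^{1/2}\,.
\]
By Lemma~\ref{lem:basic}, $|\Delta_j(a)|\leq C_\delta N^{-1/2}\osc F$. Summing \eqref{eq:basic} over $j$ and using the Cauchy--Schwarz inequality gives the claim.

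\medskip\noindent\textbf{Case $\gamma<\delta$.} Now $m\gamma\leq2\delta$. By \eqref{eq:short}, it suffices to bound $\sum_j\sup|K^mg_j|$.

We build the chain from independent noises $\omega_1,\dots,\omega_N$, one for each particle, as follows. At each step, particle $i$ is marked with probability $1-e^{-\Lambda\gamma}$. If it is not marked, it makes an Euler step with its own Gaussian variable. If it is marked, it uses its own uniform variable to move according to the kernel $(Q_{\pi_k}-e^{-\Lambda\gamma}K)/(1-e^{-\Lambda\gamma})$. The noise $\omega_i$ consists of all the marks, Gaussian variables and uniform variables of particle $i$. Conditioning on $\omega_j$ means integrating over the other noises. By orthogonality,
\begin{equation}\label{eq:bessel}
\sum_j\E f_j^2\leq(\osc F)^2\,,\qquad\text{where }f_j=\E\big(F(\X_m)\,|\,\omega_j\big)-\E F(\X_m)\,.
\end{equation}

We first show that $\omega_j$ has little effect on the other particles. Fix $j$ and $c$, and define backward
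\[
U_m(z)=F(z^{j\leftarrow c})\,,\qquad U_k(z)=RU_{k+1}(z^{j\leftarrow x_j})\,.
\]
These functions do not depend on $z_j$. Freezing a coordinate does not increase $[\,\cdot\,]$, so $[U_k]\leq C[F]$ by \eqref{eq:crude}. Since $D_jU_{k+1}=0$, \eqref{eq:crude} also gives $|RU_{k+1}-U_k|\leq C\gamma[F]/N$. As $U_{k+1}$ ignores the $j$-th coordinate, $\E(U_{k+1}(\X_{k+1})\,|\,\X_k,\omega_j)=RU_{k+1}(\X_k)$. Summing over $k$, we find that $\E(F(\X_m^{j\leftarrow c})\,|\,\omega_j)$ is within $C\delta[F]/N$ of the constant $U_0(x)$. Therefore, for all $c$ and all $\omega_j$,
\begin{equation}\label{eq:env}
\big|\E\big(F(\X_m^{j\leftarrow c})\,|\,\omega_j\big)-\E F(\X_m^{j\leftarrow c})\big|\leq\epsilon:=C\delta[F]/N\,.
\end{equation}

Let $Y_j$ be the position after $m$ steps of the Euler scheme started at $x_j$ and driven by the Gaussian variables of $\omega_j$. Let $E_j$ be the event that particle $j$ is not marked during these steps. It is independent of $Y_j$ and has probability at least $e^{-2\Lambda}$. On $E_j$ we have $X_{m,j}=Y_j$, so \eqref{eq:env} with $c=Y_j$ gives $|f_j-g_j(Y_j)|\leq\epsilon$. Thus $\psi_j=(|g_j|-\epsilon)_+$ satisfies $K^m(\psi_j^2)(x_j)\leq e^{2\Lambda}\E f_j^2$. By \eqref{eq:harnack},
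\[
\sup|K^mg_j|\leq\epsilon+\sup K^m\psi_j\leq\epsilon+C_\delta(\E f_j^2)^{1/2}\,.
\]
We sum over $j$ and use \eqref{eq:bessel}.
\end{proof}

\begin{cor}\label{cor:reg}
\begin{enumerate}
\item[(a)] For each $\delta\in(0,1]$,
\[
\sigma_N(\delta):=\sup\big\{[R^nF]/N\ :\ \gamma\in(0,1],\ n\gamma\geq\delta,\ \osc F\leq1\big\}\underset{N\to\infty}\longrightarrow0\,.
\]
\item[(b)] If $C_1\delta\leq1/e$, then for all $N,\gamma$ there is an integer $n_0$ with $n_0\gamma\leq2\delta\ln N+2$ such that $[R^{n_0}F]\leq C_\delta\sqrt N\osc F$ for all $F$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $\delta'\leq\delta$ and apply the proposition with $\delta'$ to $R^{n-\lceil\delta'/\gamma\rceil}F$. This gives $\sigma_N(\delta)\leq C_{\delta'}N^{-1/2}+C_1\delta'$, and $\delta'$ is arbitrary. For (b), take $n_0=1$ if $\gamma\geq\delta$. Otherwise iterate the proposition $\lceil\ln N\rceil$ times, starting from $[F]\leq N\osc F$.
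\end{proof}

\subsection{Linearization}\label{sec:lin}

We now keep the leading part of $\Delta_j$, which was treated as an error in \eqref{eq:crude}. For $x\in\T^{dN}$, define the linear operator
\[
(A_xg)_j=Q_{\pi(x)}\Big(g_j+\frac1{Ns(\pi(x))}\sum_{i=1}^Nq(x_i)g_i\Big)\,.
\]
It satisfies $\|A_xg\|\leq(1+C\gamma)\|g\|$.

\begin{prop}\label{prop:lin}
For all $T,\varepsilon>0$ there is $N_0$ such that, for all $N\geq N_0$, $\gamma\in(0,1]$, $n\leq T/\gamma$, $x$ and $F$,
\[
\big\|DR^nF(x)-\E_x\big(A_{\X_0}\cdots A_{\X_{n-1}}DF(\X_n)\big)\big\|\leq\varepsilon[F]\,.
\]
\end{prop}

\begin{proof}
Let $r(F,x)=DRF(x)-A_xRDF(x)$. By \eqref{eq:crude}, $\|r(F,x)\|\leq C\gamma[F]$. Fix $\delta\in(0,1]$ and let $m=\lfloor\delta/\gamma\rfloor$, which may be zero. We claim that
\begin{equation}\label{eq:claim}
\|r(R^mG,x)\|\leq\gamma\Big(C\delta+C_\delta N^{-1/2}+C_\delta\,\sigma_N(\delta)^{1/2}\Big)[G]\,.
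\end{equation}
Let us first conclude from this. The difference to be estimated equals
\[
\sum_{k<n}\E_x\big(A_{\X_0}\cdots A_{\X_{k-1}}r(R^{n-k-1}F,\X_k)\big)\,.
\]
We use \eqref{eq:claim} when $n-k-1\geq m$, and the crude bound for the other indices, of which there are at most $m\leq\delta/\gamma$. The total is at most $C_T\big(\delta+C_\delta N^{-1/2}+C_\delta\sigma_N(\delta)^{1/2}\big)[F]$. It remains to choose $\delta$, and then $N_0$ by Corollary~\ref{cor:reg}(a).

We now prove \eqref{eq:claim}. Fix $x$, and let $F=R^mG$, so that $[F]\leq C[G]$. Set
\[
W(z)=\sum_{i=1}^Nq(x_i)D_iF(z)\,,\qquad\text{so that}\quad\osc W(z)\leq\Lambda\gamma[F]\,.
\]

\medskip\noindent\textbf{Step 1: reduction to differences of $RW$.} With the notations of Lemma~\ref{lem:basic}, the $j$-th component of $r(F,x)$ is represented by
\[
r_j(a)=\Delta_j(a)-\frac{(\delta_a-\delta_{x_j})Q_\mu RW(x)}{Ns(\mu)}\,.
\]
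The sum in \eqref{eq:Delta} equals $M_\theta W+(q(a)-q(x_j))M_\theta D_jF$. Distinguishing $\gamma<\delta$ from $\gamma\geq\delta$ in Lemma~\ref{lem:basic}, all the measures $M_\theta$ are within $\epsilon:=C\delta+C_\delta N^{-1/2}$ of each other in total variation. We use three bounds. First,
\[
\osc\big(M_\theta W-RW(x')\big)=\osc\big((M_\theta-M_1)W\big)\leq C\gamma\epsilon[F]\,.
\]
Second, since $D_jF(z)$ does not depend on $z_j$,
\[
\osc(M_\theta D_jF)\leq M_0(\osc D_jF)+\epsilon[F]=\E_x\osc D_jF(\X_1)+\epsilon[F]\,.
\]
Third, $|s(\mu')^{-1}-s(\mu)^{-1}|\leq C/N$. Together they give
\[
|r_j(a)|\leq\frac{C\gamma}N\Big(\E_x\osc D_jF(\X_1)+\big(\epsilon+N^{-1}\big)[F]\Big)+\frac CN\osc Q_\mu\big(RW(x')-RW(x)\big)\,.
\]
Since $\sum_j\E_x\osc D_jF(\X_1)\leq[F]$, we obtain
\begin{equation}\label{eq:step1}
\|r(F,x)\|\leq C\gamma\big(\epsilon+N^{-1}\big)[G]+\frac CN\sum_{j=1}^N\sup_a\,\osc Q_\mu\big(RW(x^{j\leftarrow a})-RW(x)\big)\,.
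\end{equation}

\medskip\noindent\textbf{Step 2: these differences are small on average.} For $c\in\T^d$, consider the real-valued function
\[
V^c(y)=\sum_{i=1}^Nq(x_i)\big(G(y^{i\leftarrow c})-G(y)\big)\,,\qquad|V^c|\leq\Lambda\gamma[G]\,.
\]
By \eqref{eq:short}, for every $z$, $W(z)$ is the image by $K^m$ of $c\mapsto R^mV^c(z)$, up to a function of oscillation at most $C\gamma\delta[G]$. Set $w_j(c)=\osc D_jR^{m+1}V^c(x)$. It bounds $|R^{m+1}V^c(x^{j\leftarrow a})-R^{m+1}V^c(x)|$ for every $a$. Since $(m+1)\gamma\geq\delta$, Lemma~\ref{lem:Q}(a) and \eqref{eq:harnack} give
\begin{align*}
\sup_a\,\osc Q_\mu\big(RW(x^{j\leftarrow a})-RW(x)\big)&\leq C\gamma\delta[G]+C\sup K^{m+1}w_j\\
&\leq C\gamma\delta[G]+C_\delta\big(K^{m+1}(w_j^2)(0)\big)^{1/2}\,.
\end{align*}
For every $c$, we have $w_j(c)\leq2\Lambda\gamma[G]$ and, by the definition of $\sigma_N$,
\[
\frac1N\sum_jw_j(c)\leq\frac{[R^{m+1}V^c]}N\leq2\Lambda\gamma[G]\,\sigma_N(\delta)\,.
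\]
Hence $N^{-1}\sum_jw_j^2\leq(2\Lambda\gamma[G])^2\sigma_N(\delta)$. By Jensen's inequality, the last term of \eqref{eq:step1} is at most $\gamma\big(C\delta+C_\delta\sigma_N(\delta)^{1/2}\big)[G]$. This proves \eqref{eq:claim}.
\end{proof}

The next result is where the spectral gap enters. It holds whatever the size of $\lambda$.

\begin{prop}\label{prop:cocycle}
Let $\Theta_n=\tau(Q_{0,n})/\prod_{k<n}s(\pi_k)$. Then, almost surely, for all $g$,
\[
\|A_{\X_0}\cdots A_{\X_{n-1}}g\|\leq(1+\Lambda n\gamma)\,\Theta_n\,\|g\|\,.
\]
Moreover, $\E_x\Theta_n\leq2C_0\beta_n+C_T\alpha(N)$ for all $x$ and $n\leq T/\gamma$.
\end{prop}

\begin{proof}
Write $s_k=s(\pi_k)$, let $\mathbf 1$ be the column vector of ones, and let $\mathbf q_k$ be the row vector $(q(X_{k,i}))_{i}$. The operator $A_{\X_k}$ acts by $Q_{\pi_k}$ on the space variable and by the matrix $B_k=I+(Ns_k)^{-1}\mathbf 1\mathbf q_k$ on the index. These two actions commute. Since $\pi_k(q)=1-s_k$, we have $B_k\mathbf 1=s_k^{-1}\mathbf 1$. Therefore
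\[
B_0\cdots B_{n-1}=I+\sum_{k<n}B_0\cdots B_{k-1}(B_k-I)=I+\sum_{k<n}\frac{\mathbf 1\mathbf q_k}{Ns_0\cdots s_k}\,.
\]
This matrix has non-negative entries, and its column sums are at most $(1+\Lambda n\gamma)/(s_0\cdots s_{n-1})$. The first claim follows.

For the second, we compare with the deterministic flow. Since $\prod_{k<n}s(\eta_k)=\eta_0S^n1$, \eqref{eq:diffPhi} gives $\tau(\bar Q_{0,n})/\prod_{k<n}s(\eta_k)\leq2C_0\beta_n$. The function $q$ is $C\gamma$-Lipschitz, so $|s_k-s(\eta_k)|\leq C\gamma\W_1(\pi_k,\eta_k)$. By telescoping and \eqref{eq:diffPhi},
\[
(Q_{0,n}-\bar Q_{0,n})\ph=\sum_{k<n}Q_{0,k}(Q_{\pi_k}-Q_{\eta_k})\bar Q_{k+1,n}\ph=\sum_{k<n}\frac{(\pi_k-\eta_k)\bar Q_{k,n}\ph}{s_k}\,Q_{0,k}q\,.
\]
With Lemma~\ref{lem:Q}(b), we obtain
\[
\Theta_n\leq2C_0\beta_n+C_T\,\gamma\sum_{k<n}\big(1\wedge(n-k)\gamma\big)^{-1/2}\W_1(\pi_k,\eta_k)\,,
\]
and Lemma~\ref{lem:chaos} concludes.
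\end{proof}

\subsection{Long-time convergence}\label{sec:long}

\begin{prop}\label{prop:long}
If $(\Gamma,\kappa)$ is admissible, there exist $C,N_0$ such that \eqref{eq:mainW} and \eqref{eq:mainTV} hold for all $\gamma\in\Gamma$ and $N\geq N_0$.
\end{prop}

\begin{proof}
In this proof the constants may depend on $(\Gamma,\kappa)$. Choose $\kappa_1>\kappa$ such that $(\Gamma,\kappa_1)$ is still admissible. Then choose $T\geq1$ so large that, with $m=\lceil T/\gamma\rceil$ and $\vartheta=e^{-\kappa_1(T+1)}$,
\[
2C_0\big(1+\Lambda(T+1)\big)\beta_m\leq\vartheta/2\qquad\text{for all }\gamma\in\Gamma\,.
\]
By Propositions~\ref{prop:lin} and~\ref{prop:cocycle}, there is $N_0$ such that, for $N\geq N_0$ and $\gamma\in\Gamma$,
\[
[R^mF]\leq\vartheta[F]\,,\qquad\sup_x\E_x\tau(Q_{0,m})\leq\sup_x\E_x\Theta_m\leq\vartheta\,.
\]
Since $[R^kF]\leq C[F]$ for $k\leq m$, it follows that
\begin{equation}\label{eq:decay}
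[R^nF]\leq Ce^{-\kappa_1n\gamma}[F]\,,\qquad n\in\N\,.
\end{equation}

\medskip\noindent\textbf{Wasserstein distance.} By \eqref{eq:ghost}, $[R^mF]_\infty\leq\vartheta[F]_\infty+C[F]/N$, and $[R^kF]_\infty\leq C[F]_\infty$ for $k\leq m$. Since $[R^{lm}F]/N\leq\vartheta^l[F]_\infty$, an induction gives $[R^{lm}F]_\infty\leq C(1+l)\vartheta^l[F]_\infty$. Hence
\begin{equation}\label{eq:hamming}
[R^nF]_\infty\leq Ce^{-\kappa n\gamma}[F]_\infty\,,\qquad n\in\N\,.
\end{equation}
We have $[F]_\infty\leq\sqrt d\Lip F$. Use the first bound of Lemma~\ref{lem:lip} when $n<\lceil1/\gamma\rceil$, and the second one with \eqref{eq:hamming} otherwise. This gives $\Lip(R^nF)\leq Ce^{-\kappa n\gamma}\Lip F$, which is \eqref{eq:mainW} by Kantorovich duality.

\medskip\noindent\textbf{Total variation.} Let $\delta\leq1/(eC_1)$ and let $n_0$ be given by Corollary~\ref{cor:reg}(b). For $n\geq n_0$, \eqref{eq:norms} and \eqref{eq:decay} give
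\[
\osc R^nF\leq Ce^{-\kappa_1(n-n_0)\gamma}[R^{n_0}F]\leq C_\delta N^{1/2+2\delta\kappa_1}e^{-\kappa_1n\gamma}\osc F\,.
\]
For $n<n_0$ the final bound is trivial if $C_\delta\geq e^{2\kappa_1}$. Since a total variation distance is at most $1$, we may raise this bound to the power $\kappa/\kappa_1<1$. Choosing $\delta$ such that $(1/2+2\delta\kappa_1)\kappa/\kappa_1\leq1/2$ gives \eqref{eq:mainTV}.
\end{proof}

\subsection{Discrete to continuous time}\label{sec:step}

\begin{prop}\label{prop:bias}
For all $\gamma\in(0,1]$, $\W_1(\nu_\gamma,\nu_*)\leq C\gamma$.
\end{prop}

\begin{proof}
We may assume $\gamma\|\nabla b\|_\infty\leq1/2$. Let $\mathcal G_t=e^{t\Delta/2}$. The measure $\nu_\gamma=\rho_\gamma^{-1}\nu_\gamma S$ has a Lipschitz density $w$. We first show that $\|w\|_{H^1}\leq C$.

The map $a\mapsto a+\gamma b(a)$ is a diffeomorphism whose inverse has Jacobian at most $1+C\gamma$. So the image of $\nu_\gamma$ by this map has a density $v$ with $\|v\|_2^2\leq(1+C\gamma)\|w\|_2^2$. The function $f=\mathcal G_\gamma v$ equals $\rho_\gamma e^{\gamma\lambda}w$, and hence $\|f\|_2^2\geq(1-C\gamma)\|w\|_2^2$. In Fourier variables, $e^{\gamma|\zeta|^2}-1\geq\gamma|\zeta|^2$ gives
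\[
\gamma\|\nabla f\|_2^2\leq\|v\|_2^2-\|f\|_2^2\leq C\gamma\|w\|_2^2\,.
\]
Thus $\|w\|_{H^1}\leq C\|w\|_2$. Since $\|w\|_2\leq\epsilon\|w\|_{H^1}+C_\epsilon\|w\|_1$ for every $\epsilon>0$, and $\|w\|_1=1$, we get $\|w\|_{H^1}\leq C$.

Fix $p>d\vee2$ and let $u\in W^{3,p}\subset\mathcal C^2\cap H^3$. Expanding $Su(a)=\mathcal G_\gamma(e^{-\gamma\lambda}u)(a+\gamma b(a))$, we find, in the uniform norm,
\[
Su-u-\gamma\mathcal Lu=\frac12\int_0^\gamma(\mathcal G_t-I)\Delta u\,\dd t+\gamma b\cdot(\mathcal G_\gamma-I)\nabla u-\gamma(\mathcal G_\gamma-I)(\lambda u)+O(\gamma^2\|u\|_{\mathcal C^2})\,.
\]
We integrate against $w$ and use $|\langle f_1,(\mathcal G_t-I)f_2\rangle|\leq t\|\nabla f_1\|_2\|\nabla f_2\|_2$. With $\ell_\gamma=(1-\rho_\gamma)/\gamma$, this gives
\begin{equation}\label{eq:consist}
|\nu_\gamma(\mathcal Lu+\ell_\gamma u)|\leq C\gamma\|u\|_{W^{3,p}}\,.
\end{equation}
The coefficients of $\mathcal L$ are Lipschitz, so elliptic regularity \cite[Chapter 9]{GT} gives $h\in W^{3,p}$. Taking $u=h$, which is bounded below, we get $|\ell_\gamma-\lambda_0|\leq C\gamma$.

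Now let $\ph$ be $1$-Lipschitz with $\nu_*\ph=0$. By \eqref{eq:gap}, $u=-\int_0^\infty e^{\lambda_0t}P_t\ph\,\dd t$ is bounded by $C$ and solves $(\mathcal L+\lambda_0)u=\ph$. Elliptic regularity gives $\|u\|_{W^{3,p}}\leq C$, and \eqref{eq:consist} yields $|\nu_\gamma\ph|\leq C\gamma$.
\end{proof}

\subsection{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i) and (ii)]
Point (ii), and its version at fixed $\gamma$, follow from Proposition~\ref{prop:long} and Lemma~\ref{lem:killed}(d),(e).

For (i), Proposition~\ref{prop:long} and Lemma~\ref{lem:killed}(c) cover all $\gamma\in(0,1]$ and all $N$ larger than some $N_0$. Let $N\leq N_0$ and $m=\lceil1/\gamma\rceil$. We have $R^m\geq e^{-2\Lambda N}(K^m)^{\otimes N}$, so that $\tau(R^m)\leq1-(e^{2\Lambda}H_1)^{-N_0}$ by \eqref{eq:harnack}. This gives \eqref{eq:mainTV}, for a possibly smaller $\kappa>0$. By \eqref{eq:norms} it also gives \eqref{eq:hamming}, from which \eqref{eq:mainW} follows as before.
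\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Whenever \eqref{eq:mainTV} holds, $t_{N,\gamma}(\varepsilon)\leq1+\kappa^{-1}\ln(C\sqrt N/\varepsilon)$. The upper bounds thus follow from Theorem~\ref{thm:rate}(ii).

For the lower bounds, we may assume $\kappa_\gamma<\infty$. Given $n$, choose $a\in\T^d$ and a continuous $\ph$ with $\osc\ph\leq1$ and $|\Phi^n(\delta_a)\ph-\nu_\gamma\ph|\geq\beta_n/3$. Let $x=(a,\dots,a)$. By Lemma~\ref{lem:chaos}, $\pi(z)\ph$ is within $CN^{-1/2}$ of $\Phi^n(\delta_a)\ph$ in $L^2(\delta_xR^n)$. Letting time go to infinity in the same lemma, it is within $CN^{-1/2}$ of $\nu_\gamma\ph$ in $L^2(\mu_{N,\gamma})$. We apply Chebyshev's inequality to the event $\{|\pi(z)\ph-\nu_\gamma\ph|\geq\beta_n/6\}$ under both laws. With Lemma~\ref{lem:killed}(d), this gives
\[
\|\delta_xR^n-\mu_{N,\gamma}\|_{\TV}\geq1-\frac C{N\beta_n^2}\geq1-\frac CNe^{2\kappa_\gamma n\gamma}\,.
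\]
Therefore
\[
t_{N,\gamma}(\varepsilon)\geq\frac{\ln N+\ln(1-\varepsilon)-C}{2\kappa_\gamma}\,,
\]
and we conclude since $\kappa_\gamma\to\kappa_*$ as $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(iii)]
Since $\kappa_\gamma\to\kappa_*$, it is enough to fix $\gamma$ and to show that $\kappa\leq\kappa_\gamma$ if one of the two inequalities holds for all large $N$. For \eqref{eq:mainTV}, this follows from the two bounds on $t_{N,\gamma}$ above.

Assume \eqref{eq:mainW}. Apply it to the initial configurations $(a,\dots,a)$ and $(a',\dots,a')$ and to test functions $\sum_i\ph(z_i)$. Dividing by $N$ and letting $N\to\infty$, Lemma~\ref{lem:chaos} gives $\W_1(\Phi^n(\delta_a),\Phi^n(\delta_{a'}))\leq Ce^{-\kappa n\gamma}$. For $m=\lceil1/\gamma\rceil$, \eqref{eq:diffPhi} and Lemma~\ref{lem:Q}(b) give
\begin{equation}\label{eq:WtoTV}
\|\Phi^m(\mu')-\Phi^m(\mu)\|_{\TV}\leq C\W_1(\mu',\mu)\,.
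\end{equation}
Hence $\beta_{n+m}\leq Ce^{-\kappa n\gamma}$ for all $n$, and $\kappa\leq\kappa_\gamma$ by Lemma~\ref{lem:killed}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Let $\gamma_0$ be given by Lemma~\ref{lem:killed}(e). For $\gamma>\gamma_0$ the claim is trivial, since $\W_1$ is bounded. For $\gamma\leq\gamma_0$, condition on $\X_0$ and write, with $n=\lfloor t/\gamma\rfloor$,
\[
\W_1(\pi_n,\nu_*)\leq\W_1(\pi_n,\eta_n)+\sqrt d\,\beta_n+\W_1(\nu_\gamma,\nu_*)\,.
\]
The three terms are bounded by Lemma~\ref{lem:chaos}, Lemma~\ref{lem:killed}(e) and Proposition~\ref{prop:bias}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Fix $N$, $x$ and $t>0$, and take $\gamma=t/n$. As $n\to\infty$, $\delta_xR_{N,\gamma}^n$ converges weakly to the law at time $t$ of the continuous-time process started at $x$. This is \cite[Proposition 11]{JM}, which does not require \eqref{eq:small}. Our constants do not depend on $\gamma$, so \eqref{eq:mainW}, \eqref{eq:mainTV} and Theorem~\ref{thm:error} pass to the limit. By \eqref{eq:normconv}, so do Lemma~\ref{lem:chaos} for continuous $\ph$, inequality \eqref{eq:WtoTV}, and the lower bound on $\beta_n$, which becomes $e^{-\kappa_*t}/(2C_0)$. These are the only inputs in the proofs of Theorem~\ref{thm:cutoff} and Theorem~\ref{thm:rate}(iii), which therefore apply in continuous time.
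\end{proof}

\end{document}
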